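\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\id}{\mathrm{id}}

\title{A Simple Kinetic Data Structure for Growing Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Square glyphs on a zoomable map grow as the user zooms out, and they are merged
when they meet. Castermans, Speckmann, Staals, and Verbeek showed how to
simulate this process in near-linear time, using pairs of range trees joined by
a system of linking certificates.

We give a short, self-contained proof of their theorem that needs no links. Our
data structure is one ordinary two-dimensional range tree per coordinate axis,
with a constant amount of information at each node. It takes $O(n\log n)$
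space, $O(\log^2 n)$ worst-case time per query, and $O(\log^2 n)$ amortized
time per update, and it clusters $n$ glyphs in $O(n\log^4 n)$ time. All four
bounds are at least as good as those of the original paper and of its journal
version.
\end{abstract}

\section{Introduction}

Interactive maps often display weighted data as square glyphs that keep their
size on the screen. Zooming out makes the glyphs grow with respect to the map,
and glyphs that run into each other are merged to avoid clutter. Motivated by a
tool for exploring bibliographic data, Castermans, Speckmann, Staals, and
Verbeek~\cite{cssv18} asked how quickly the resulting hierarchy can be computed,
and gave the first near-linear algorithm. Its core is a kinetic data structure
that finds the first collision in a dynamic set of growing squares. In this
paper we prove their main theorem with a smaller structure and an elementary
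analysis.

\paragraph{Formal problem statement.}
Each point $p$ of a planar set $P$ has a weight $w_p>0$. At time $t\ge 0$ it
represents the closed axis-parallel square $\square_p(t)$ with center $p$ and
side length $tw_p$. The \emph{clustering} of $P$ is obtained by letting $t$
increase from $0$ and, whenever two squares $\square_p$ and $\square_q$
intersect, replacing $p$ and $q$ by the point $(w_pp+w_qq)/(w_p+w_q)$ of weight
$w_p+w_q$.

The data structure has a clock $t$, which never runs backwards, and offers the
following operations.
\begin{itemize}
\item An \emph{update} inserts or deletes a square at the current time.
\item A \emph{query} is an axis-parallel square $Q$, possibly a single point.
  The answer is a square of $P$ that currently intersects $Q$, if there is one.
\item \textsc{Advance}$(t')$ runs the clock forward to $t'$. It stops at the
  first moment at which two squares of $P$ intersect, if that happens by time
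  $t'$, and reports such a pair.
\end{itemize}
We work in the real RAM and consider sequences of $m$ operations that start with
$P=\emptyset$. We write $n$ for the maximum size of $P$; the space and query
bounds also hold for the current size. As in~\cite{cssv18}, the \emph{events}
handled while the clock runs are accounted for separately from the updates.

\paragraph{Related Work.}
Castermans et al.~\cite{cssv18} maintain eight pairs of three-layered range
trees. In each pair, a node of one tree is linked to a node of the other if each
occurs in the canonical decomposition of a query defined by the other. Most of
their proof concerns these links: they must catch every collision, they must be
repaired after updates, and a separate counting theorem is needed to bound their
number. Events are counted via the complexity of lower envelopes of segments.
The journal version~\cite{cssv22} has better bounds, namely those that the
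linking scheme gives with two layers instead of three. We therefore do not claim
the use of two layers as new. In the related problem of growing prioritized
shapes~\cite{fks16,ahn17}, a collision eliminates one of the two shapes, so no
insertions occur.

The tools we use are known. Kinetic tournaments are due to Basch, Guibas, and
Hershberger~\cite{bgh99}. Reading red--blue pairs of sets off a single range
tree is the technique behind the kinetic nearest-neighbor structure of Agarwal,
Kaplan, and Sharir~\cite{aks08} and the cone-separated pair decomposition of
Abam and de Berg~\cite{ab11}; see also Rahmati et al.~\cite{rakw13}. We balance
our trees by partial rebuilding~\cite{ov83}. The depth potential in
Lemma~\ref{lem:events} is one we recall from the competitive programming
literature on kinetic tournament trees, where it is attributed to Baitian Li
(EntropyIncreaser). For a related event count in kinetic heaps,
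see~\cite{ff03}. Our contribution is to show that these tools fit together so
that links become unnecessary. We prove everything that we use.

\paragraph{Results.}
The table compares our bounds with the main theorem of~\cite{cssv18} and with
the bounds stated in the abstract of~\cite{cssv22}. Here $\alpha$ is the inverse
Ackermann function.
\begin{center}
\begin{tabular}{lllll}
\hline
 & Space & Query & Update & Clustering\\
\hline
\cite{cssv18} & $O(n(\log n\log\log n)^2)$ & $O(\log^3 n)$ & $O(\log^7 n)$ & $O(n\alpha(n)\log^7 n)$\\
\cite{cssv22} & $O(n\log n\log\log n)$ & $O(\log^2 n)$ & $O(\log^5 n)$ & $O(n\alpha(n)\log^5 n)$\\
Here & $O(n\log n)$ & $O(\log^2 n)$ & $O(\log^2 n)$ & $O(n\log^4 n)$\\
\hline
\end{tabular}
\end{center}
Over $m$ operations we handle $O(m\log^3 n)$ events and spend $O(m\log^4 n)$
time, compared with $O(m\alpha(n)\log^3 n)$ events and $O(m\alpha(n)\log^7 n)$
time in~\cite{cssv18}. Our structure is deterministic. It does not need general
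position, and inserted squares may overlap existing ones.

\paragraph{The Main Idea.}
If two centers are at least as far apart horizontally as vertically, then one
precedes the other in both diagonal directions, and their squares meet as soon
as a right side reaches a left side (Section~\ref{sec:geometry}). In a range
tree on the two diagonal directions, every such pair is separated at one
secondary node. At that node it suffices to compare the rightmost right side in
one child with the leftmost left side in the other. So every certificate is
local to a node, and can be recomputed from the children in constant time. To
count events, we note that each event settles one comparison and can unsettle at
most one other, which is closer to the root (Section~\ref{sec:ds}).

\section{Geometric Properties}
\label{sec:geometry}

Give each point $p$ a unique identifier $\id(p)$, and put $u(p)=p_x+p_y$ and
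$v(p)=p_x-p_y$. Let $<_1$ be the lexicographic order on $(u,v,\id)$, and let
$<_2$ be the lexicographic order on $(v,u,\id)$. We write $q\prec p$ if both
$q<_1p$ and $q<_2p$. A pair $p,q$ is \emph{horizontal} if
$|p_x-q_x|\ge|p_y-q_y|$.

\begin{observation}
\label{obs:cone}
Let $p$ and $q$ be the centers of two axis-parallel squares of any sizes.
\begin{enumerate}
\item[(i)] If the pair is horizontal, then $q\prec p$ or $p\prec q$.
\item[(ii)] If $q\prec p$, then the squares intersect if and only if the largest
  $x$-coordinate in the square of $q$ is at least the smallest $x$-coordinate in
  the square of $p$.
\end{enumerate}
\end{observation}
\begin{proof}
The inequality $p_x-q_x\ge|p_y-q_y|$ holds exactly when $u(q)\le u(p)$ and
$v(q)\le v(p)$. This gives (i), because coinciding centers are ordered by
identifier in both orders. It also shows that $q\prec p$ implies
$\|p-q\|_\infty=p_x-q_x$. Two squares intersect exactly when this distance is at
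most the sum of their half-widths, which gives (ii).
\end{proof}

A pair that is not horizontal becomes horizontal when we exchange the $x$- and
$y$-coordinates. It is therefore enough to design a structure for horizontal
pairs and to run two copies of it on a common clock, the second with the
coordinates exchanged.

\section{A Kinetic Data Structure without Links}
\label{sec:ds}

We describe one copy in Section~\ref{sub:ds}, and treat queries and updates in
Sections~\ref{sub:query} and~\ref{sub:update}. In Section~\ref{sub:sim} we run
the clock and count the events. Let $r_p(t)=p_x+tw_p/2$ and
$\ell_p(t)=p_x-tw_p/2$ be the $x$-coordinates of the right and left sides of
$\square_p(t)$.

\subsection{The Data Structure}
\label{sub:ds}

\paragraph{The Range Tree.}
The \emph{primary} tree $T$ is a binary search tree that stores $P$ in its
leaves in the order $<_1$. Each internal node $\nu$ of $T$ has a
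\emph{secondary} tree $T_\nu$, which stores the points below $\nu$ in its leaves
in the order $<_2$. Within $T_\nu$, a point is \emph{red} if it lies in the left
subtree of $\nu$, and \emph{blue} otherwise. All nodes are kept \emph{balanced}:
each child has at least a quarter of the leaves of its parent. Thus all trees
have height $O(\log n)$, and there are $O(n\log n)$ nodes in total.

\paragraph{The Tournaments.}
In a secondary tree, the \emph{score} of a point $p$ is $r_p(t)$ if $p$ is red,
and $-\ell_p(t)$ if $p$ is blue. Either way, the score is linear in $t$ with
slope $w_p/2$. For each color that occurs below it, a secondary node $z$ stores
a \emph{champion}: a point of that color below $z$ whose current score is
maximum. The champion of an internal node is always a champion of one of its
children.

If both children of $z$ have a champion of some color, these two points play a
\emph{match} at $z$. The one stored at $z$ is the \emph{winner} and the other is
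the \emph{loser}. The match is \emph{open} if the loser is strictly heavier than
the winner, and \emph{closed} otherwise.

\paragraph{The Certificates.}
An internal secondary node $z$ has at most three certificates, each with a
\emph{failure time}.
\begin{itemize}
\item Each open match at $z$ has a \emph{match certificate}. It fails when the
  two scores are equal, which is at or after the current time.
\item If the left child of $z$ has a red champion $q$ and the right child has a
  blue champion $p$, then $z$ has a \emph{gap certificate} for $q$ and $p$. It
  fails at the time $s$ with $r_q(s)=\ell_p(s)$.
\end{itemize}
The loser of a closed match never overtakes the winner. Hence all champions stay
correct as long as the clock does not pass the failure time of a match
certificate.

In place of an event queue, each secondary node points to the certificate that
fails first in its subtree. Each primary node does the same for the secondary
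trees of itself and its descendants. So the structure takes $O(n\log n)$ space.
We can \emph{refresh} a node, that is, recompute its champions, certificates,
and pointer, in constant time from its children (and, for a primary node, from
the root of its secondary tree). Ties are broken arbitrarily.

\begin{lemma}
\label{lem:detect}
The two squares of a gap certificate intersect from its failure time on.
Conversely, if the squares of a horizontal pair intersect at the current time
$t$, then some gap certificate has failure time at most $t$.
\end{lemma}
\begin{proof}
Consider a gap certificate for $q$ and $p$. We have $q<_1p$ because $q$ is red
and $p$ is blue, and $q<_2p$ because $q$ lies to the left of $p$ in the
secondary tree. Since $r_q-\ell_p$ increases with time, the first claim follows
from Observation~\ref{obs:cone}(ii).

Now take an intersecting horizontal pair, named so that $q\prec p$. Let $\nu$ be
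the lowest common ancestor of $q$ and $p$ in $T$, and let $z$ be their lowest
common ancestor in $T_\nu$. Then $q$ is red and lies below the left child of
$z$, while $p$ is blue and lies below the right child. So $z$ has a gap
certificate, for champions $q'$ and $p'$ that satisfy
$r_{q'}(t)\ge r_q(t)\ge\ell_p(t)\ge\ell_{p'}(t)$.
\end{proof}

\subsection{Answering Queries}
\label{sub:query}

Let $c$ be the center of the query square $Q$, and give it a fresh identifier.
We search for $c$ in $T$, and in $T_\nu$ for every internal node $\nu$ on that
path. The \emph{candidates} are the point in the leaf reached in $T$, and the
champions of all children of nodes on the secondary search paths. We test each
of these $O(\log^2 n)$ candidates against $Q$.

\begin{lemma}
\label{lem:query}
If $Q$ intersects a square $\square_p$ and the pair $c,p$ is horizontal, then
$Q$ intersects the square of some candidate.
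\end{lemma}
\begin{proof}
Assume that $c\prec p$; the case $p\prec c$ is symmetric. Assume also that $p$
itself is not a candidate. Then the search paths of $c$ and $p$ in $T$ split at
some node $\nu$, with $p$ going right, so $p$ is blue in $T_\nu$. Their paths in
$T_\nu$ split as well, with $p$ going to a right child $z$. The blue champion
$p'$ of $z$ is a candidate. The first split gives $c<_1p'$ and the second gives
$c<_2p'$. As $\ell_{p'}(t)\le\ell_p(t)$, Observation~\ref{obs:cone}(ii) shows
that $Q$ intersects $\square_{p'}$.
\end{proof}

\subsection{Inserting or Deleting a Square}
\label{sub:update}

We insert a point into a tree by replacing a leaf with a node that has two
leaves. We delete a point by removing its leaf and letting the sibling replace
the parent. An update does this in $T$, which creates or discards one secondary
tree with its primary node, and then in $T_\nu$ for every other ancestor $\nu$
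of the leaf. No other point changes its color in these trees.

In each modified tree, only nodes on the update path can have become unbalanced.
If there are any, we rebuild the subtree of the highest one, splitting the
leaves as evenly as possible at every node. In $T$ this includes rebuilding the
secondary trees of that subtree. Finally we refresh, bottom-up, all new nodes
and all nodes on the update paths. We say that the update \emph{touches} these
nodes.

\begin{lemma}
\label{lem:update}
An update takes $O(\log^2 n)$ amortized time, and therefore touches
$O(\log^2 n)$ nodes in the amortized sense.
\end{lemma}
\begin{proof}
The update paths contain $O(\log n)$ primary and $O(\log^2 n)$ secondary nodes,
so it remains to pay for rebuilding. A secondary subtree with $k$ leaves is
rebuilt in $O(k)$ time. A primary subtree is rebuilt in $O(k\log k)$ time, since
the $<_2$-sorted list of a node can be split into those of its children in
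linear time.

When a node is created, the leaf counts of its children differ by at most one.
When it is unbalanced and has $k$ leaves, they differ by more than $k/2$. So
$\Omega(k)$ updates have passed through it in between. All rebuilding is
therefore paid for if an update deposits $O(1)$ at each secondary node and
$O(\log n)$ at each primary node on its paths.
\end{proof}

\subsection{Running the Simulation}
\label{sub:sim}

To perform \textsc{Advance}$(t')$, we repeatedly take the certificate with the
earliest failure time $s$ in the two copies. If there is none, or if $s>t'$, we
set the clock to $t'$ and stop. Otherwise we set the clock to $\max(t,s)$ and
handle one \emph{event}. For a gap certificate, we report its pair and stop. For
a match certificate, we perform a \emph{swap} and continue.

A swap works as follows. Let the match be at a node $z$ of $T_\nu$, with winner
$a$ and loser $b$. We replace $a$ by $b$ as the champion of $z$ and of every
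ancestor of $z$ whose champion was $a$. At this moment $a$ and $b$ have the same
score, so all champions remain correct. Without changing any other champion, we
then recompute the certificates and pointers from $z$ up to the root of $T_\nu$,
and the pointers from $\nu$ up to the root of $T$. This takes $O(\log n)$ time.
Simultaneous events are handled one at a time, in any order.

\begin{lemma}
\label{lem:events}
A sequence of $m$ operations causes $O(m\log^3 n)$ swaps.
\end{lemma}
\begin{proof}
The \emph{depth} of a match is the depth of its node in its secondary tree,
where the root has depth $1$. Let $\Phi\ge0$ be the sum of the depths of all
open matches. Initially $\Phi=0$.

Consider a swap at $z$ that replaces $a$ by the heavier point $b$. The match at
$z$ closes. In the matches above $z$ that $a$ had won, the winner becomes
heavier and the loser stays the same, so none of them opens. The only other
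match that changes is the one that $a$ had lost, if there is one. It may open,
but it is at a proper ancestor of $z$. Hence every swap decreases $\Phi$ by at
least one.

An update opens matches only at the nodes it touches, at most two per node, and
it does not increase the depth of any other match. By Lemma~\ref{lem:update},
all updates together increase $\Phi$ by $O(m\log^2 n)\cdot O(\log n)$.
\end{proof}

\begin{theorem}
\label{thm:main}
There is a deterministic, fully dynamic data structure for a set of $n$ growing
squares that detects the first time at which two of them intersect. It takes
$O(n\log n)$ space, $O(\log^2 n)$ worst-case time per query, and $O(\log^2 n)$
amortized time per update. Over $m$ operations it handles $O(m\log^3 n)$ events
and runs in $O(m\log^4 n)$ total time.
\end{theorem}
\begin{proof}
The clock never passes the failure time of a match certificate, so the champions
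are correct at all times. Every pair is horizontal in one of the two copies. By
Lemma~\ref{lem:detect}, \textsc{Advance} therefore reports a pair exactly at the
first moment at which two squares intersect. By Lemma~\ref{lem:query}, querying
both copies gives a correct answer. The space, query, and update bounds were
shown above. Each call of \textsc{Advance} handles at most one event that is not
a swap. So there are $O(m\log^3 n)$ events by Lemma~\ref{lem:events}, and each
takes $O(\log n)$ time.
\end{proof}

\begin{theorem}
\label{thm:cluster}
The agglomerative clustering of $n$ square glyphs can be computed in
$O(n\log^4 n)$ time and $O(n\log n)$ space.
\end{theorem}
\begin{proof}
Insert all squares at time $0$. Then, $n-1$ times, call
\textsc{Advance}$(\infty)$, delete the two reported squares, and insert the
merged square. If the merged square overlaps another one, the next call reports
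a pair without moving the clock. (When several pairs intersect at once, the
problem statement leaves the order of the merges open.) This is a sequence of
$O(n)$ operations, so Theorem~\ref{thm:main} gives the bounds.
\end{proof}

\section{Conclusion and Future Work}

Once both sides of every potential collision are stored in the same range tree,
the first collision among growing squares can be detected with a constant number
of certificates per node. The running time is now dominated by the swaps. Our
count lets every match opened by an update travel all the way to the root, and
it would be interesting to know whether the disjointness of the squares can be
used to do better. It is also natural to ask for an equally simple structure for
growing disks, to which Observation~\ref{obs:cone} does not extend.

\end{document}
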